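\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\supp{\mathrm{supp}}
\def\mz{\mathbb{Z}}
\def\mr{\mathbb{R}}
\def\mc{\mathbb{C}}

\begin{document}
\title{On the toric quiver varieties defined by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ideal of a projective toric quiver variety is known to be generated in degree at most $3$. Here it is determined, for all quivers and weights, when equations of degree $2$ suffice to define the variety. It is a scheme-theoretic intersection of quadrics if and only if its polytope has neither of two specific faces: the $4$-dimensional Birkhoff polytope and the $8$-dimensional perfect matching polytope of the Heawood graph. For weights with at most three negative values the same criterion decides whether quadrics generate the ideal. As a consequence, deciding whether a cubic generator is needed is NP-hard.
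\end{abstract}

\section{Introduction}\label{sec:intro}

A quiver $Q$ without oriented cycles and a weight $\theta$ determine a lattice polytope $\nabla(Q,\theta)$ and an embedded projective toric variety. This variety is the moduli space of thin representations of $Q$ in the sense of King \cite{king}. The polytopes obtained in this way are exactly the flow polytopes. Building on work of Yamaguchi, Ogawa and Takemura \cite{yot}, Domokos and Jo\'o \cite[Theorem 9.3]{dj} proved that the ideal of such a variety is generated in degree at most $3$. The Birkhoff polytope $B_3$ attains the bound, which leaves the problem of when $3$ can be lowered to $2$; see \cite[Question 1.2 (ii)]{dj-low}. Haase and Paffenholz \cite{hp} showed that $B_3$ is the only $3\times 3$ transportation polytope needing a cubic, and this was extended in \cite{dj-cells} to all flow polytopes of dimension at most $4$.

We solve the scheme-theoretic form of this problem with no restriction on the quiver, the weight or the dimension. By Theorem~\ref{thm:main}, \emph{a projective toric quiver variety is cut out by quadrics if and only if its polytope has no face equivalent to $B_3$ or to the perfect matching polytope of the Heawood graph}. It makes no difference whether the variety is to be cut out as a set or as a scheme, and both properties are equivalent to the absence of proper trisecant lines. In particular the matter is decided by the faces of dimension $4$ and $8$. For transportation polytopes of any size this gives an explicit condition on the row and column sums (Corollary~\ref{cor:weights}).

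In algebraic terms, Theorem~\ref{thm:main} determines when the quadrics generate the ideal in all large degrees. We do not know whether they then generate it in every degree. Theorem~\ref{thm:three} shows that they do if $\theta$ has at most three negative values, the quiver being arbitrary. This settles quadratic generation for all $3\times n$ transportation polytopes, and shows that already for these it is NP-complete to decide whether a cubic is needed (Corollary~\ref{cor:np}).

The obstruction behind our criterion is a triangle of primitive edges that does not bound a face. Mori and Ohsugi \cite{mo} showed that for polytopes with primitive edges, a clique of the edge graph that does not span a face prevents quadratic generation, and they proved a converse for edge polytopes and cut polytopes. Our converse for flow polytopes uses Jo\'o's analysis \cite{joo} of the relations of affine toric quiver varieties. The Heawood graph enters through the structure theory of Pfaffian bipartite graphs \cite{little,rst,mccuaig}, in a form due to Gorsky, Johanni and Wiederrecht \cite{gjw}.

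Notation is fixed in Section~\ref{sec:prelim}. In Section~\ref{sec:triangles} we show that the face spanned by a triangle comes from a cubic bipartite graph, and in Section~\ref{sec:graphs} these graphs are reduced to two. Section~\ref{sec:cycles} contains a lemma on cycle partitions, which is used in Section~\ref{sec:equations} to prove the main theorem. Section~\ref{sec:three} deals with generation of the ideal itself.

\section{Quiver polytopes and their ideals}\label{sec:prelim}

Graphs and quivers are finite and may have multiple edges. An arrow $a\in Q_1$ goes from $a^-\in Q_0$ to $a^+\in Q_0$. For $x\in\mr^{Q_1}$ and $\theta\in\mz^{Q_0}$ put
\[\partial x(v)=\sum_{a^+=v}x(a)-\sum_{a^-=v}x(a),\qquad
\nabla(Q,\theta)=\{x\in\mr^{Q_1}\mid x\ge 0,\ \partial x=\theta\},\]
and write $\theta(S)=\sum_{v\in S}\theta(v)$. Throughout, $Q$ has no oriented cycles, $\nabla=\nabla(Q,\theta)$ is non-empty, and $L=\nabla\cap\mz^{Q_1}$. Two lattice polytopes are \emph{equivalent} if there is an isomorphism of their affine spans that matches both the lattices and the polytopes. Flow polytopes with lower and upper bounds are equivalent to polytopes $\nabla(Q,\theta)$ by \cite[Proposition 2.2]{dj}.

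The \emph{toric ideal} $I\subset\mc[t_m\mid m\in L]$ is spanned by the binomials
\[t_{m_1}\cdots t_{m_k}-t_{n_1}\cdots t_{n_k}\qquad\text{with}\quad m_1+\dots+m_k=n_1+\dots+n_k.\]
It is the ideal of the toric quiver variety $X\subseteq\mathbb{P}^{|L|-1}$. We denote by $J$ the ideal generated by the quadrics in $I$.

We use two standard consequences of total unimodularity (see \cite{schrijver}). First, $\{x\in\nabla\mid x\le u\}$ is a lattice polytope for every integral $u$. Second, $\nabla$ is \emph{normal}: every lattice point of $k\nabla$ is a sum of $k$ elements of $L$.

The faces of $\nabla$ are the sets $\nabla_A=\{x\in\nabla\mid\supp(x)\subseteq A\}$ for $A\subseteq Q_1$. If $A$ is the support of some $x\in\nabla$, then $\nabla_A$ is the smallest face containing $x$, and its dimension is the cycle rank of the undirected graph $A$. So the vertices of $\nabla$ are its points supported on forests. A \emph{circulation} is an element of $\ker\partial$. A \emph{circuit} is a circulation with entries $0,\pm1$ whose support is a cycle of the underlying graph.

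We call two distinct points $m,n\in L$ a \emph{rigid pair} if $m+n$ cannot be written in any other way as a sum of two elements of $L$. For example, the ends of an edge of $\nabla$ containing no further lattice point form a rigid pair.

\begin{lemma}\label{lemma:pair}
Let $m,n\in L$ and $R=\{x\in\nabla\mid x\le m+n\}$.
\begin{itemize}
\item[(i)] $R$ is the convex hull of $\{q\in L\mid m+n-q\in L\}$. It has the same affine span as the smallest face containing $m$ and $n$.
\item[(ii)] If $m,n$ is a rigid pair, then $\supp(m+n)$ contains exactly one cycle, and $m-n$ is a circuit.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim holds because $R$ is a lattice polytope. The second holds because $x=(m+n)/2$ satisfies $0<x(a)<m(a)+n(a)$ for all $a\in\supp(m+n)$. For a rigid pair, $R$ is the segment $[m,n]$ and has no further lattice point. So $\supp(m+n)$ has cycle rank one and $m-n$ is a primitive circulation on it.
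\end{proof}

For a bipartite graph $G$ let $P(G)$ be its \emph{perfect matching polytope}, consisting of the non-negative functions on the edges with sum $1$ at each vertex. It is a quiver polytope: orient all edges from one side to the other, with weights $-1$ and $1$. We write $B_3=P(K_{3,3})$. The \emph{Heawood graph} $H$ has vertices $v_i,w_i$ for $i\in\mz/7$ and edges $v_iw_{i+d}$ for $d\in\{0,1,3\}$. The dimensions of $B_3$ and $P(H)$ are $4$ and $8$.

\section{Triangles in quiver polytopes}\label{sec:triangles}

\begin{definition}
A \emph{triangle} of $\nabla$ is a set of three points of $L$, any two of which form a rigid pair. It is \emph{missing} if its convex hull is not a face of $\nabla$. A \emph{perfect colouring} of a cubic graph is a partition of its edges into perfect matchings $M_1,M_2,M_3$, any two of which form a Hamiltonian cycle.
\end{definition}

\begin{example}\label{ex:two}
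The three values of $d$ give a perfect colouring of $H$, because $7$ is prime. The same construction with $\mz/3$ and $d\in\{0,1,2\}$ gives one of $K_{3,3}$. An even cycle has only two perfect matchings, so in both cases the colour classes form a triangle. Its barycentre is positive on every edge, so it lies in no proper face. Hence $B_3$ and $P(H)$ have missing triangles.
\end{example}

Although $\theta$ may take large values, every triangle arises in this way.

\begin{proposition}\label{prop:triangle}
Let $\{m_1,m_2,m_3\}$ be a triangle of $\nabla$. There is a cubic bipartite graph $G$ with a perfect colouring $M_1,M_2,M_3$ such that the following hold.
\begin{itemize}
\item[(i)] The smallest face containing the triangle is equivalent to $P(G)$, with $m_i$ corresponding to $M_i$. The triangle is missing if and only if $G$ has more than two vertices.
\item[(ii)] There are disjoint sets $S_v\subseteq Q_0$, indexed by the vertices of $G$, with $\theta(S_v)=1$ on one side of $G$ and $\theta(S_v)=-1$ on the other.
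\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:pair} the differences $m_i-m_j$ are circuits. So on each arrow at least two of the $m_i$ agree. Let $E_i$ be the set of arrows on which $m_i$ differs from the other two, and put $E=E_1\cup E_2\cup E_3$. Then
\begin{equation}\label{eq:unique}
E_i\cup E_j\text{ is the only cycle in }\supp(m_i+m_j)\qquad(i\ne j).
\end{equation}
No $E_i$ is empty, since a cycle cannot be partitioned into two cycles. If $d_i$ is the degree of a vertex in $E_i$, then $d_i+d_j\in\{0,2\}$ for all $i\neq j$. Up to order, $(d_1,d_2,d_3)$ is therefore $(0,0,0)$, $(2,0,0)$ or $(1,1,1)$. Hence $E$ is a subdivision of a connected cubic graph $G$, and the $E_i$ give a perfect colouring $M_1,M_2,M_3$ of $G$.

An edge $e\in M_i$ is a path in $E_i$. Let $\lambda(e)\in\mz^{Q_1}$ agree with $m_i-m_j$ on this path and vanish elsewhere; this does not depend on $j\neq i$. Orient $e$ in the direction of the unit flow $\lambda(e)$, and extend $\lambda$ linearly. Then $m_i-m_j=\lambda(M_i-M_j)$. As this is a circulation, at each vertex of $G$ the edges of colours $i$ and $j$ both enter or both leave. So every vertex of $G$ is a source or a sink, and $G$ is bipartite.

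Put $A=\supp(m_1+m_2+m_3)$. On $A\setminus E$ all three $m_i$ are positive. We claim that every cycle of $A$ lies in $E$. Otherwise $A\setminus E$ contains a cycle, or a path joining two distinct vertices of $E$. Both contradict \eqref{eq:unique}, because any two vertices of $E$ lie on a common cycle $E_i\cup E_j$.

Consequently $\Lambda(y)=m_1+\lambda(y-M_1)$ is a lattice-preserving affine isomorphism from the space of edge functions on $G$ with all vertex sums $1$ onto $\{x\mid\partial x=\theta,\ \supp(x)\subseteq A\}$. It sends $M_i$ to $m_i$, and its coordinates outside $E$ are non-negative constants. Let $\{i,j,k\}=\{1,2,3\}$. For an arrow $a$ on the path $e\in M_i$ we have
\[\Lambda(y)(a)=(1-y(e))\,m_j(a)+y(e)\,m_i(a).\]
If $y\ge0$, then $y\le1$, so $\Lambda(y)\ge0$. Conversely, the path $e$ joins two vertices of the cycle $E_j\cup E_k$. By \eqref{eq:unique} it contains an arrow $a_e$ outside $\supp(m_j+m_k)$, and then $\Lambda(y)(a_e)=y(e)$. So $\Lambda(y)\ge 0$ implies $y\ge0$, and $\Lambda$ maps $P(G)$ onto $\nabla_A$. If $G$ has $2n$ vertices, then $\dim P(G)=n+1$, and for $n=1$ the polytope $P(G)$ is the convex hull of the $M_i$. This proves (i).

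Delete the arrows $a_e$ from $A$, one for each edge $e$, and let $S_v$ be the vertex set of the component containing $v$. The arrows of $A\setminus E$ lie on no cycle of $A$, so different vertices of $G$ give different components. The arrows of $A$ with exactly one end in $S_v$ are the three $a_e$ with $e$ incident to $v$, and each $a_e$ points in the direction of $e$. Summing $\partial m_1=\theta$ over $S_v$ gives (ii).
\end{proof}

\begin{corollary}\label{cor:trisecant}
If $\nabla$ has a missing triangle, then some line meets $X$ in exactly three points.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:triangle} the points $m_i$ of the triangle are vertices. By Lemma~\ref{lemma:pair} the segments $[m_i,m_j]$ are then edges without further lattice points. The non-zero coordinates of a point of $X$ are indexed by the lattice points of a face, and $X$ contains the toric variety of each face \cite[Chapter 5]{gkz}. So $X$ meets the coordinate plane of $t_{m_1},t_{m_2},t_{m_3}$ precisely in its three coordinate lines. Take a general line in this plane.
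\end{proof}

\section{Perfect colourings of cubic bipartite graphs}\label{sec:graphs}

A \emph{bisubdivision} of a graph is obtained by replacing edges by paths of odd length. A bipartite graph $G$ \emph{contains} $G'$ if $G$ has a subgraph which is a bisubdivision of $G'$, and the remaining vertices of $G$ admit a perfect matching. In that case $P(G)$ has a face equivalent to $P(G')$, namely the face supported on this subgraph together with one such matching.

By a \emph{brace} we mean a connected simple bipartite graph with at least six vertices in which any two disjoint edges lie in a perfect matching. Little \cite{little} proved that a bipartite graph with a perfect matching is Pfaffian if and only if it does not contain $K_{3,3}$. By \cite[Theorem 1.7]{gjw}, which rests on the theorem of Robertson, Seymour and Thomas \cite{rst} and McCuaig \cite{mccuaig}, every Pfaffian brace other than $H$ has a $4$-cycle. We need only the combination of these two results.

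\begin{theorem}[\cite{little,gjw}]\label{thm:brace}
A brace without $4$-cycles contains $K_{3,3}$ or is isomorphic to $H$.
\end{theorem}

The two reductions in the next proof are familiar in the study of edge colourings of cubic graphs; compare \cite{bh}.

\begin{proposition}\label{prop:graphs}
Let $G$ be a cubic bipartite graph with more than two vertices and with a perfect colouring. Then $P(G)$ has a face equivalent to $B_3$ or to $P(H)$.
\end{proposition}

\begin{proof}
The graph $G$ is connected. It is simple, since two parallel edges would form a two-coloured cycle that is not Hamiltonian. So $G$ has at least six vertices, and if it has six, then $G=K_{3,3}$. Suppose it has at least eight. By induction we are done if $G$ contains a smaller graph $G'$ satisfying the hypothesis. Let $V^-,V^+$ be the two sides of $G$, and write $N(U)$ for the set of neighbours of $U$.

\emph{Case 1: $G$ has a $4$-cycle $v_1v_2v_3v_4$.} This cycle is not two-coloured. So we may assume that $v_1v_2$ and $v_3v_4$ have colour $1$, that $v_2v_3$ has colour $2$, and that $v_4v_1$ has colour $3$. Let $u_i$ be the neighbour of $v_i$ outside the cycle. Then $u_1v_1,u_4v_4$ have colour $2$, and $u_2v_2,u_3v_3$ have colour $3$. Form $G'$ by deleting the $v_i$ and adding an edge $u_1u_4$ of colour $2$ and an edge $u_2u_3$ of colour $3$. The two-coloured Hamiltonian cycles of $G$ pass through the $v_i$ along
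\[u_1v_1v_2v_3v_4u_4,\qquad u_2v_2v_1v_4v_3u_3,\qquad u_1v_1v_4u_4\ \text{ and }\ u_2v_2v_3u_3,\]
respectively. So the colouring of $G'$ is perfect. Deleting the edges $v_1v_2$ and $v_3v_4$ from $G$ leaves a bisubdivision of $G'$.

\emph{Case 2: some $U\subset V^-$ satisfies $1\le|U|\le|V^-|-2$ and $|N(U)|\le|U|+1$.} Exactly $3(|N(U)|-|U|)$ edges leave $S=U\cup N(U)$, all of them from $N(U)$. By connectivity $|N(U)|=|U|+1$. So there are three such edges, one in each colour class. Let $b_i\in N(U)$ be the end of the one of colour $i$. Contract $S$ to a vertex to obtain a smaller cubic bipartite graph $G'$ with at least four vertices. Each two-coloured Hamiltonian cycle traverses $S$ in a single path, so the colouring of $G'$ is perfect. For the colours $1,2$ this path runs from $b_1$ to $b_2$ through all of $S$, and $b_3$ lies on it at even distance from both ends. Deleting the other edges inside $S$ therefore leaves a bisubdivision of $G'$.

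If neither case occurs, then Hall's theorem shows that $G$ has a perfect matching after the deletion of any two vertices from each side. So $G$ is a brace without $4$-cycles, and Theorem~\ref{thm:brace} applies.
\end{proof}

\section{Partitions into primitive cycles}\label{sec:cycles}

In this section $Z$ is a quiver, possibly with loops, in which every vertex has equal in-degree and out-degree. A \emph{primitive cycle} is an oriented cycle without repeated vertices. Any family of arrow-disjoint primitive cycles extends to a partition of the arrows of $Z$ into primitive cycles. The next lemma is in substance due to Jo\'o \cite[Section 6]{joo}; we include a short proof.

\begin{lemma}\label{lemma:cycles}
Any two partitions of $Z$ into at least three primitive cycles are joined by a sequence of partitions into primitive cycles in which consecutive terms have a cycle in common.
\end{lemma}

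\begin{proof}
Here ``cycle'' means primitive cycle and ``disjoint'' means arrow-disjoint. Call a cycle \emph{small} if it belongs to a partition with at least three members. Equivalently, its complement is neither empty nor a cycle. A cycle disjoint from a small cycle is small. It suffices to show that the small cycles form a connected graph under the relation of being disjoint.

Suppose that $K$ is a component of this graph and that $e\notin K$ is small. Choose a longest string $\pi$ of consecutive arrows of $e$ that is disjoint from some $c\in K$. It is non-empty because $K$ has two disjoint members, and it is not all of $e$ because $e\notin K$. So $\pi$ is a path from a vertex $x$ to a vertex $y\neq x$. Let $f$ be the arrow of $e$ leaving $y$, and $g$ the arrow of $e$ entering $x$. By maximality,
\begin{equation}\label{eq:max}
\text{every member of $K$ disjoint from $\pi$ contains $f$ and $g$.}
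\end{equation}
In particular $c$ contains $f$ and $g$. A cycle in $Z\setminus(c\cup\pi)$ would violate \eqref{eq:max}. So these remaining arrows form an oriented path $\rho$ from $y$ to $x$.

As $c$ is small, $\pi\cup\rho$ is not a cycle, so $\pi$ and $\rho$ have a common inner vertex $u$. Cut them at $u$ as $\pi=\pi_1\pi_2$ and $\rho=\rho_1\rho_2$. The closed trail $\pi_1\rho_2$ contains a cycle, which lies in $K$ because it is disjoint from $c$. Hence every cycle in $c\cup\rho_1$ lies in $K$. Using $\pi_2\rho_1$ we see likewise that every cycle in $c\cup\rho_2$ lies in $K$.

Suppose that $\rho_1$ meets $c$ in a vertex other than $y$. Follow $\rho_1$ to the first such vertex and return to $y$ along $c$. This gives a cycle avoiding $f$, contrary to \eqref{eq:max}. Symmetrically, using $g$, the path $\rho_2$ meets $c$ only in $x$. Thus $c\cup\rho$ contains just two cycles, and both include the part of $c$ from $x$ to $y$. But $c\cup\rho$ contains the complement of $e$, and hence two disjoint cycles. This is a contradiction.
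\end{proof}

\section{Quadratic equations of toric quiver varieties}\label{sec:equations}

We compare $I$ and $J$ on the affine chart of a vertex. As in \cite[Section 6]{dj}, this chart is described by contracting the support of the vertex.

\begin{proposition}\label{prop:local}
Suppose that $\nabla$ has no missing triangle, and let $m$ be a vertex of $\nabla$. Then $I+(t_m-1)=J+(t_m-1)$.
\end{proposition}

\begin{proof}
Write $\equiv$ for congruence modulo $J+(t_m-1)$. Let $Q^m$ be the quiver obtained by contracting the forest $T=\supp(m)$. Restriction to $Q_1\setminus T$ is an isomorphism from the integral circulations of $Q$ to those of $Q^m$. Restricting $x-m$ for $x\in\nabla$, we regard $\nabla$ as a polytope of non-negative circulations of $Q^m$, with $m$ becoming $0$. Primitive cycles of $Q^m$ are identified with their characteristic functions. We begin with two observations.

\smallskip
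(A) \emph{A sum of vertex-disjoint primitive cycles of $Q^m$ belongs to $L$.} Indeed, its lift to $Q$ uses at most one path in each tree of $T$. So the lift has entries $0,\pm1$ on $T$, where $m\ge1$.

\smallskip
(B) \emph{Every non-zero $n\in L$ is a sum $c_1+\dots+c_k$ of primitive cycles with $t_n\equiv t_{c_1}\cdots t_{c_k}$.} If $0,n$ is a rigid pair, then $n$ is a primitive cycle by Lemma~\ref{lemma:pair} (ii). Otherwise $n=n'+n''$ with non-zero $n',n''\in L$, so $t_n\equiv t_{n'}t_{n''}$, and we use induction on the sum of the entries.

\smallskip
By (B) it suffices to prove the following for every non-negative integral circulation $z$ of $Q^m$: all decompositions of $z$ into primitive cycles give congruent monomials. We use induction on the sum of the entries of $z$. Two decompositions with a common cycle give congruent monomials by the induction hypothesis. Call a decomposition \emph{long} if it has at least three terms. By Lemma~\ref{lemma:cycles}, applied to the quiver with $z(a)$ copies of each arrow $a$, all long decompositions give congruent monomials. So do all decompositions with two terms, since their monomials differ by quadrics in $I$. A primitive cycle has only one decomposition.

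It remains to exclude the following situation: $z=c_1+c_2$ for primitive cycles $c_1,c_2$, there is a long decomposition of $z$, and $t_{c_1}t_{c_2}$ is not congruent to the monomial of any long decomposition. We shall find a missing triangle.

Let $W$ be the set of common vertices of $c_1$ and $c_2$. It is non-empty, for otherwise $z$ has only one decomposition. A vertex outside $W$ has at most one incoming and one outgoing arrow in $\supp(z)$, so every primitive cycle in $\supp(z)$ meets $W$. For $w\in W$ consider the linear function $\tau_w(x)=\sum_{a^+=w}x(a)$ on the circulations of $Q^m$. We have $\tau_w(z)=2$. If $c_1$ and $c_2$ visited $W$ in the same cyclic order, then every primitive cycle in $\supp(z)$ would visit all of $W$, and $z$ would have no long decomposition. So the two cyclic orders differ.

\smallskip
(C) \emph{Let $c,c'$ be primitive cycles in $\supp(z)$ that visit all of $W$, in different cyclic orders. Then the functions $\tau_w$ $(w\in W)$ do not all coincide on any face containing $0,c,c'$.} Indeed, some $w\in W$ has different successors $u,u'\in W$ along $c,c'$, respectively. Follow $c'$ from $w$ to $u'$, and then $c$ from $u'$ to $w$. This closed walk avoids $u$, so it contains a primitive cycle $e$ with $\tau_u(e)=0$. As $e$ meets $W$, some other $\tau_{w'}(e)$ equals $1$. By (A) we have $e\in L$. In the original coordinates its support lies in $T\cup c\cup c'$, so it belongs to every face containing $0,c,c'$.

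\smallskip
Let $\Phi$ be the smallest face containing $c_1,c_2$, and let $R$ be the polytope of Lemma~\ref{lemma:pair} for this pair. If $q\neq0,z$ is a lattice point of $R$, then $t_{c_1}t_{c_2}\equiv t_qt_{z-q}$. By (B) and our assumption, both $q$ and $z-q$ are primitive cycles. Hence $\tau_w(q)=1$ for all $w\in W$. The $\tau_w$ also agree with one another at $0$ and at $z$. So they coincide on $R$, and by Lemma~\ref{lemma:pair} (i) on $\Phi$. Now (C) shows that $0\notin\Phi$. Thus $0\notin R$, and consequently $z\notin R$. It follows that $\tau_w=1$ on $R$, and hence on $\Phi$, for every $w\in W$.

Let $q$ be any lattice point of $\Phi$. It is supported in $\supp(z)$ and has inflow $1$ at each vertex of $W$. From any arrow of $\supp(z)$ one reaches $W$ without branching, so $q$ has entries $0$ and $1$. Therefore $z-q$ is a non-negative circulation with inflow at most $1$ at every vertex. By (A) it belongs to $L$, so $q\in R$. We conclude that every lattice point of $\Phi$ is a primitive cycle through all of $W$. Being $0/1$-vectors, these points are all vertices of $\Phi$.

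The edge graph of $\Phi$ is connected, and $c_1,c_2$ induce different cyclic orders on $W$. So $\Phi$ has an edge $[c,c']$ whose ends induce different cyclic orders. This edge has no further lattice point, so $c,c'$ is a rigid pair. The pairs $0,c$ and $0,c'$ are rigid too, because a primitive cycle is not a sum of two non-zero non-negative integral circulations. Thus $\{0,c,c'\}$ is a triangle. The $\tau_w$ coincide on its convex hull, which by (C) is therefore not a face. This contradicts the hypothesis.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $Q$ be a quiver without oriented cycles and $\theta$ a weight such that $\nabla=\nabla(Q,\theta)$ is non-empty. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is a scheme-theoretic intersection of quadrics, that is, $J_k=I_k$ for all large $k$.
\item[(ii)] $X$ is a set-theoretic intersection of quadrics.
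\item[(iii)] Every line meeting $X$ in at least three points lies in $X$.
\item[(iv)] $\nabla$ has no missing triangle.
\item[(v)] No face of $\nabla$ is equivalent to $B_3$ or to $P(H)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). A quadric vanishing at three points of a line vanishes on the line, so (ii) implies (iii). By Corollary~\ref{cor:trisecant}, (iii) implies (iv). A missing triangle of a face is a missing triangle of $\nabla$, so (iv) implies (v) by Example~\ref{ex:two}. Propositions~\ref{prop:triangle} and~\ref{prop:graphs} show that (v) implies (iv).

Assume (iv). If $n\in L$ is not a vertex, then its support carries a circuit $C$, and $t_n^2-t_{n+C}t_{n-C}\in J$. Let $p$ be a point of the projective zero set of $J$. These quadrics show that every vertex of the convex hull of $\{n\in L\mid t_n(p)\ne0\}$ is a vertex of $\nabla$. So the charts $t_m\neq0$, with $m$ a vertex of $\nabla$, cover the scheme defined by $J$. On each of them this scheme equals $X$ by Proposition~\ref{prop:local}. This proves (i).
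\end{proof}

\begin{corollary}\label{cor:weights}
Call $\theta$ \emph{critical} if $Q_0$ can be partitioned into six sets on which $\theta$ has the sums $1,1,1,-1,-1,-1$.
\begin{itemize}
\item[(i)] If $\theta$ is not critical, then $X$ is a scheme-theoretic intersection of quadrics, whatever the arrows of $Q$ are.
\item[(ii)] Let $\nabla$ be a transportation polytope, so that $Q$ is complete bipartite, with $\theta<0$ on the sources and $\theta>0$ on the sinks. If $\theta$ is critical, then $\nabla$ has a face equivalent to $B_3$. Hence $X$ is an intersection of quadrics if and only if $\theta$ is not critical.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The graph $G$ of a missing triangle is simple and cubic, so it has at least three vertices on each side. Proposition~\ref{prop:triangle} (ii) gives five disjoint sets with sums $1,1,1,-1,-1$. The complement of their union has sum $-1$, because $\theta(Q_0)=0$.

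(ii) Pick a source $v_i$ in each part of sum $-1$ and a sink $w_k$ in each part of sum $1$. Raise $\theta$ by one at the $v_i$ and lower it by one at the $w_k$. The new weight has sum zero on each part, and is still non-positive on sources and non-negative on sinks. So it equals $\partial b$ for a non-negative integral $b$ supported on a forest inside each part. Let $A$ consist of $\supp(b)$ and the nine arrows $v_i\to w_k$. Every cycle of $A$ uses only these nine arrows, so $\nabla_A=b+B_3$.
\end{proof}

\section{Weights with at most three negative values}\label{sec:three}

We now turn to the equality $I=J$. As in \cite{mmot}, we express it by recolourings. Let $D$ be a quiver without oriented cycles such that $\partial\mathbf{1}=3\theta$ for an integral weight $\theta$, where $\mathbf{1}$ is the all-ones vector. A \emph{colouring} of $D$ is an ordered partition of its arrows into three classes whose characteristic functions lie in $\nabla(D,\theta)$. Two colourings are \emph{equivalent} if they are joined by a sequence of colourings in which consecutive terms have a class in common. We call $D$ \emph{good} if all its colourings are equivalent.

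For a lattice point $s$ of $3\nabla$, let $D_s$ be obtained from $Q$ by replacing each arrow $a$ by $s(a)$ parallel copies. Every decomposition $s=m_1+m_2+m_3$ with $m_i\in L$ comes from a colouring of $D_s$, and equivalent colourings give monomials that are congruent modulo $J$. Since $I$ is generated in degree at most $3$ by \cite[Theorem 9.3]{dj}, we have
\begin{equation}\label{eq:good}
I=J\quad\text{if every $D_s$ is good.}
\end{equation}

A \emph{splitting} of $D$ is a quiver with the same arrows, obtained by breaking up each vertex $v$ as follows. There are $|\theta(v)|$ new vertices of degree three, which are sinks if $\theta(v)>0$ and sources if $\theta(v)<0$. All other new vertices have one incoming and one outgoing arrow. A colouring of a splitting is a colouring of $D$. Splitting of vertices is also used in the proof of \cite[Theorem 9.3]{dj}; the point of the next lemma is that the splitting may be prescribed.

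\begin{lemma}\label{lemma:split}
Let $D'$ be any splitting of $D$. Every colouring of $D$ is equivalent to a colouring of $D'$.
\end{lemma}

\begin{proof}
A given colouring is a colouring of some splitting: at each vertex pair incoming with outgoing arrows of the same colour as long as possible, and group the rest into three-coloured triples. Any two splittings are connected by steps that exchange the heads, or the tails, of two arrows at one vertex of $D$. In such a step some colour class contains neither of the two arrows. This class is still a lattice point of the polytope of the new splitting, and by normality it extends to a colouring of the new splitting.
\end{proof}

\begin{lemma}\label{lemma:three}
Let $K$ be a bipartite quiver with at most three sources, each of degree divisible by three, and with all sinks of degree three. Call a sink \emph{pure}, \emph{mixed} or \emph{full} according as it has one, two or three distinct neighbours. If $K$ is not good, then it has no mixed sink and exactly three full sinks.
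\end{lemma}

\begin{proof}
We use induction on the number of sinks. Suppose first that $y$ is a mixed sink, with two arrows from $x$ and one from $x'$. Choose a further arrow $x\to y'$, taking $y'$ full if there is a full sink. Form $K'$ by deleting $y$ and replacing the chosen arrow by an arrow $x'\to y'$.

By Lemma~\ref{lemma:split}, every colouring of $K$ is equivalent to one in which the two arrows $x\to y$ and the chosen arrow have three different colours. Then $x'\to y$ has the colour of the chosen arrow. Up to exchanging the colours of the two parallel arrows, these colourings correspond to the colourings of $K'$, and equivalences in $K'$ lift to $K$. So $K$ is good if $K'$ is. If $y'$ was full, it is mixed in $K'$. Otherwise $K'$ has at most one full sink. In both cases $K'$ is good by induction.

Now suppose that there is no mixed sink. Pure sinks may be deleted, since the three colours at such a sink can be permuted independently of the rest. What remains is $K_{3,3k}$ for some $k\geq 0$, and we must show that it is good for $k\ge2$. A colour class is a map from the sinks to the sources, labelled by $\mz/3$, with fibres of size $k$. Any two such maps are connected by exchanges of two values. Let $m'$ arise from $m$ by exchanging, say, $m(y)=1$ and $m(y')=2$. Select one sink in each fibre of $m$, so that $y'$ is selected and $y$ is not. Put $n=m+1$ on the selected sinks and $n=m-1$ on the others. Then $n$ has fibres of size $k$, and $n(y)=n(y')=0$, so $n$ is disjoint from both $m$ and $m'$. Hence all colourings having $m$ or $m'$ as a class are equivalent.
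\end{proof}

\begin{theorem}\label{thm:three}
Let $Q$ be any quiver without oriented cycles, and suppose that $\theta$ is negative at no more than three vertices. Then $I$ is generated by quadrics if and only if $\nabla(Q,\theta)$ has no face equivalent to $B_3$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. Conversely, suppose that $I\ne J$. By \eqref{eq:good} some $D=D_s$ is not good.

Partition the arrows of $D$ into oriented paths, each from a vertex of negative weight to a vertex of positive weight. Group the $3\theta(w)$ paths ending at each positive vertex $w$ into triples. We call the result a \emph{path system}. It defines a quiver $K$ as in Lemma~\ref{lemma:three}, with a source for each negative vertex, a sink for each triple and an arrow for each path. Colourings of $K$ give colourings of $D$. By Lemma~\ref{lemma:split} these represent all equivalence classes, so $K$ is not good. Thus every path system has three full triples and no mixed triple. This implies:

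\smallskip
$(*)$ \emph{In any path system, two paths that have different origins and belong to different triples have no common vertex.}

\smallskip\noindent
Otherwise we could exchange their initial parts at a common vertex and create a mixed triple.

Fix a path system. Let $x_1,x_2,x_3$ be the negative vertices, and let the $k$th full triple consist of the paths $\pi_{ik}$ from $x_i$ to $y_k$. Let $Y_k$ be the set of vertices that lie on some $\pi_{ik}$ at or after a vertex which it shares with some $\pi_{jk}$, $j\neq i$. Such a vertex lies on no path of another triple. To see this, apply $(*)$ both before and after exchanging the initial parts of $\pi_{ik}$ and $\pi_{jk}$ at the shared vertex. Hence the $Y_k$ are disjoint and contain no $x_i$, and $\theta$ vanishes on $Y_k$ except for $\theta(y_k)=1$.

By $(*)$, all paths through a vertex outside $Y_1\cup Y_2\cup Y_3$ have the same origin. Let $U_i$ be the set of such vertices lying on a path from $x_i$. The pure triples from $x_i$ stay in $U_i$. The path $\pi_{ik}$ starts in $U_i$, crosses into $Y_k$ by one arrow $a_{ik}$, and stays there. So the nine arrows $a_{ik}$ are the only arrows of $D$ between the six sets, and $\theta(U_i)=-1$. Vertices outside the six sets are isolated in $D$ and have weight zero.

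Inside $U_i$ every vertex can be reached from $x_i$, and inside $Y_k$ every vertex can reach $y_k$. Choose a spanning tree of each $U_i$ directed away from $x_i$, and one of each $Y_k$ directed towards $y_k$. Let $A\subseteq Q_1$ consist of these trees and the $a_{ik}$. Restriction to the $a_{ik}$ identifies the solutions of $\partial x=\theta$ supported on $A$ with the $3\times3$ matrices having all line sums $1$, and it preserves integrality in both directions. The value on a tree arrow is a sum of matrix entries and non-negative values of $\theta$. Hence $\nabla_A$ is equivalent to $B_3$.
\end{proof}

\begin{corollary}\label{cor:np}
Consider the $3\times n$ transportation polytope with positive row sums $r_1,r_2,r_3$ and positive column sums $c_1,\dots,c_n$. Its toric ideal needs a cubic generator if and only if three of the $c_j$ equal $1$ and the others can be divided into three possibly empty groups with sums $r_1-1$, $r_2-1$, $r_3-1$. Deciding this from the row and column sums, written in binary, is NP-complete.
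\end{corollary}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:three} and Corollary~\ref{cor:weights}, a cubic is needed exactly when the weight is critical. Each part of sum $-1$ must contain one of the three sources, so each part of sum $1$ is a single sink of weight $1$. This gives the stated condition, which is clearly in NP. Given positive integers $a_1,\dots,a_l$ with sum $a$ and an integer $0<b<a$, take the row sums $1,\,b+1,\,a-b+1$ and the column sums $1,1,1,a_1,\dots,a_l$. The condition then says that some of the $a_j$ add up to $b$, which is the NP-complete subset sum problem.
\end{proof}

\begin{remark}
It remains open whether condition (v) of Theorem~\ref{thm:main} implies $I=J$ for every weight. Under this condition, Theorem~\ref{thm:main} and \cite[Theorem 9.3]{dj} show that $I/J$ is a finite-dimensional module generated in degree $3$.
\end{remark}

\end{document}
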